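\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem*{lemma*}{Lemma}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\vt}{\vartheta}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\title[Bounding eigenfunctions with symmetry]
{Bounding eigenfunctions with symmetry\\
for actions of compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The optimal $L^p$-exponents for equivariant spectral clusters of the
Laplacian are determined for isometric actions of compact Lie groups with
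arbitrary singular orbits, together with a pointwise bound which is uniform
across the strata. The same method gives the exact range of the Stein--Tomas
inequality under any compact group of linear symmetries.
\end{abstract}

\maketitle

\section{Introduction}

Let a compact Lie group $G$ act by isometries on a closed connected
Riemannian manifold $M$ of dimension $n$. Suppose that a function $u$ on $M$
is $G$-invariant, or lies in a fixed isotypic component, and that it is a sum
of eigenfunctions of $\sqrt{-\Delta}$ with eigenvalues in
$[\lambda,\lambda+1]$. If $\|u\|_2=1$, how large can $|u(x)|$ and $\|u\|_p$
be? For $2\le p\le\infty$ we shall write
\[\vt=\vt(p)=\tfrac12-\tfrac1p .\]

Without symmetry one has $|u(x)|^2\le C\lambda^{n-1}$, by H\"ormander
\cite{hormander}, and Sogge \cite{sogge} found the optimal exponent
$\max\{\frac{n-1}2\vt,\,n\vt-\frac12\}$ of $\lambda$ in the bound for
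$\|u\|_p$. Ramacher \cite{ramacher}, \cite{addendum} showed that $n$ may be
replaced by $\dim M/G$ if all orbits have the same dimension. As he points
out, this fails in the presence of singular orbits, where eigenfunctions
concentrate. For such actions he obtained pointwise bounds in terms of the
parameters of a desingularization, while the $L^p$-problem remained open.
His work also covers pseudodifferential operators and the dependence on the
isotypic component; these two aspects are not considered here.

We solve the problem for all actions with $\dim M/G\ge1$. Let $T(x,r)$ be the
tube of radius $r$ around the orbit of $x$. The result of section 3 is
\[|u(x)|^2\le\frac{C}{\lambda\,\vol T(x,1/\lambda)},\]
with $C$ independent of $x$ and $\lambda$. Sections 4 and 5 show that the
optimal $L^p$-exponent depends on just two integers. If $n_0$ is the largest
codimension of an orbit, and $n_1$ is the largest codimension of an orbit
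which is not isolated among the orbits of its type, then
\[\|u\|_p\le C\lambda^{\delta(p)},\qquad
\delta(p)=\max\Big\{\frac{n_1-1}2\,\vt,\ n_0\vt-\frac12\Big\}.\]
There is no logarithmic loss, even at the corner of $\delta$, unless
$\dim M/G=1$. In that case a logarithm can occur, for a single value of $p$.

The Euclidean counterpart concerns a closed subgroup $G\subseteq O(n)$ and the
extension operator $\cE f(x)=\int_{S^{n-1}}e^{i\langle x,\omega\rangle}
f(\omega)\,d\omega$. By the theorem of Stein and Tomas \cite{tomas},
\cite{stein}, $\cE$ maps $L^2$ to $L^q$ exactly for $q\ge2(n+1)/(n-1)$.
Improvements for invariant $f$ were studied by Weth and Ye\c sil \cite{weth},
and Mandel and Oliveira e Silva \cite{mandel} found the exact range for
$G=O(a)\times O(b)$. To our knowledge the range was not known for general
$G$. We prove in \ref{ST} that, if $G$ is not transitive on the sphere, it is
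\[q\ge\frac{2(n+k+1)}{n+k-1},\]
where $k$ is the least dimension of an orbit in the sphere. For
$k=\min\{a,b\}-1$ this is the range in \cite{mandel}.

The method comes from the work of Kriegl, Losik, Michor and Rainer
\cite{lift} on lifting curves over invariants. There one splits off the fixed
vectors, rescales at the origin by homogeneity, and passes elsewhere to slice
representations, by induction on the size of the group. We apply this scheme
to approximate solutions of $(\Delta+\lambda^2)u=0$. A ball of radius $s$
around a fixed point carries at most the fraction $Cs$ of the mass of $u$.
After dilation by $1/s$ the orbits at distance $s$ from the fixed set have
smaller isotropy groups, and the factor $s$ pays for the dilation. The use of
slices to lower the dimension in analytic inequalities is familiar from Hebey
and Vaugon \cite{hebey}. Together with Sogge's theorem it already gives the
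$L^p$-bounds if $n_0=n_1$. The main work for $n_0>n_1$ is to add up the scales
without loss, which is done in section 4.

\section{Preliminaries}

\subsection{The setting}\label{setting}

The compact Lie group $G$ need not be connected. We fix a finite dimensional
unitary representation $W$ of $G$. A function $u$ from a $G$-manifold to $W$
is \emph{equivariant} if $u(g.x)=g.u(x)$. Let $M$ be as in the introduction,
with $d=\dim M/G\ge1$, and let $\cH_\lambda$ be the space of equivariant
functions on $M$ whose spectrum with respect to $\sqrt{-\Delta}$ lies in
$[\lambda,\lambda+1]$.

Trivial $W$ gives the invariant functions. If $f$ is a scalar function in an
isotypic component, then $u(x)=(g\mapsto f(g^{-1}.x))$ is an equivariant
function with values in a fixed finite dimensional subspace of $L^2(G)$, and
$\|u\|_2=\|f\|_2$, $|f|\le C|u|$. So our bounds apply to isotypic components.

We write $G_x$ for the isotropy group at $x$, and $N_x$ for the normal space
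of the orbit, with the slice representation of $G_x$. Put
\[n_0=\max_x\dim N_x,\qquad
n_1=\max\{\dim N_x : N_x\text{ contains a nonzero $G_x$-fixed vector}\}.\]
Since $\dim N_x/G_x=d$ for all $x$, we have $d\le n_1\le n_0$, and $n_1=1$ if
and only if $d=1$.

As in \cite{lift}, the \emph{size} of a compact Lie group is the pair formed
by its dimension and its number of components, ordered lexicographically.
Proper closed subgroups have smaller size.

\subsection{Rescaling}\label{rescale}

Each $G$-manifold $U$ carries a fixed invariant background metric: the given
one on $M$, the Euclidean one on open subsets of a representation. It is used
for volumes, for norms of differentials, for balls $B(x,r)$, and for the tubes
$T(x,r)=G.B(x,r)$. In a vector space we put $B_R=B(0,R)$.

A family of further metrics $\gamma$ on $U$ is \emph{bounded} if the
coefficients of $\gamma$ and $\gamma^{-1}$, and each of their derivatives, are
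uniformly bounded on compact subsets of charts. For $\lambda\ge1$, smooth $u$,
and relatively compact open $\Omega\subseteq U$ let
\[e_\lambda(u)=|u|^2+\lambda^{-2}|du|^2,\qquad
\cN_{\lambda,\gamma}(u;\Omega)^2=\int_\Omega
\Big(e_\lambda(u)+\lambda^{-2}|(\Delta_\gamma+\lambda^2)u|^2\Big).\]
We drop the indices of $\cN$ when they are clear. Note that
$\cN(u;M)\le C\|u\|_2$ for $u\in\cH_\lambda$. Constants $c,C>0$ never depend
on $\lambda$, on $u$, or on the choice of $\gamma$ within a bounded family,
and $A\asymp B$ means $cB\le A\le CB$.

In a vector space let $u_s(z)=u(y+sz)$, let $\gamma_s$ have the coefficients
$\gamma_{ij}(y+sz)$, and put $\mu=\lambda s$. Then
\begin{equation}\label{eq:scale}
\begin{split}
e_\mu(u_s)(z)&=e_\lambda(u)(y+sz),\\
\mu^{-1}(\Delta_{\gamma_s}+\mu^2)u_s(z)
&=s\,\lambda^{-1}\big((\Delta_\gamma+\lambda^2)u\big)(y+sz).
\end{split}
\end{equation}
If $y$ is a fixed point, this operation preserves equivariance of $u$ and
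invariance of $\gamma$.

\subsection{Passing to a slice}\label{slice}

Let $x\in U$ and $H=G_x$. By the slice theorem \cite{bredon}, for small $R$
the exponential map identifies $B_{2R}\subseteq N_x$ with a submanifold of
$U$ such that $G\times_HB_{2R}\to G.B_{2R}$ is a diffeomorphism onto a
neighborhood of the orbit. Let $T_H(v,r)$ denote the Euclidean tube around
$H.v$ in $N_x$.

\begin{lemma*}
To every $G$-invariant metric $\gamma$ on $U$ there corresponds an
$H$-invariant metric $\bar\gamma$ on $B_{2R}$, bounded families corresponding
to bounded families, and the following holds.
\begin{enumerate}
\item $\int_{G.A}F\asymp\int_AF$ for $G$-invariant $F\ge0$ and $H$-invariant
$A\subseteq B_R$.
\item If $u$ is equivariant and $\bar u$ is its restriction to the slice,
then on $B_R$ we have $e_\lambda(u)\asymp e_\lambda(\bar u)$ and
$|\Delta_\gamma u-\Delta_{\bar\gamma}\bar u|\le C(|\bar u|+|d\bar u|)$. Hence
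$\cN_{\lambda,\gamma}(u;G.B_R)\asymp\cN_{\lambda,\bar\gamma}(\bar u;B_R)$.
\item $G.T_H(v,cr)\subseteq T(v,r)\subseteq G.T_H(v,Cr)$ for $|v|\le R/4$ and
small $r$, uniformly in $v$.
\end{enumerate}
\end{lemma*}

\begin{proof}
For (1) integrate over the principal $H$-bundle $G\times B_{2R}\to G.B_{2R}$.
Let $\mathfrak m$ be an $H$-invariant complement of $\mathfrak h$ in
$\mathfrak g$. Then $(Y,w)\mapsto\exp(Y).w$, for small $Y\in\mathfrak m$, is a
chart around the slice in which $H$ acts linearly. In this chart
$u(Y,w)=\exp(Y).\bar u(w)$, so derivatives in $Y$ act on $u$ as operators of
order zero. Thus (2) holds if $\bar\gamma^{-1}(w)$ is defined as the
$ww$-block of $\gamma^{-1}(0,w)$.

The first inclusion in (3) is clear. For the second, the invariant function
$g.w\mapsto\dist(w,H.v)$ is independent of $Y$ and $1$-Lipschitz in $w$. So
its local Lipschitz constant on $G.B_R$ is bounded independently of $v$, and
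short curves starting on $G.v$ stay in $G.B_R$.
\end{proof}

\subsection{Sogge's results}\label{sogge}

Let $\Sigma$ be a closed Riemannian manifold of dimension $m\ge2$ and
$P=\sqrt{-\Delta}$. For $l=0,1,\dots$ let $v_l$ be the part of a function $v$
with spectrum in $[l,l+1)$. We use the following two known facts.

\begin{itemize}
\item[(S1)] If $\vt(p)\le1/(m+1)$, then
$\|v_l\|_p\le C(1+l)^{(m-1)\vt/2}\|v_l\|_2$. The constant is uniform for
metrics in a bounded family. See \cite{sogge}, and \cite{smith} for the
dependence on the metric.
\item[(S2)] There is a Schwartz function $\chi$ with $|\chi|\ge\frac12$ on
$[0,1]$ such that, for $l\ge1$, the kernel of $\chi(P-l)$ is
\[l^{(m-1)/2}e^{-il\dist(x,y)}a_l(x,y)+O(1).\]
Here the $a_l$ are bounded in $C^\infty$, and they vanish unless $\dist(x,y)$
lies in a fixed compact subinterval of $(0,\operatorname{inj}\Sigma)$. See
\cite{soggebook}, lemma 5.1.3, and \cite{bgt}.
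\end{itemize}

\begin{lemma*}
Let $\Omega\subseteq\Sigma$ and $0\le\delta<\frac12$. If $v$ is smooth and
$\|v_l\|_{L^p(\Omega)}\le A(1+l)^\delta\|v_l\|_2$ for all $l$, then
$\|v\|_{L^p(\Omega)}\le CA\lambda^\delta\cN(v;\Sigma)$ for all $\lambda\ge1$.
\end{lemma*}

\begin{proof}
Since $|t-\lambda|\le\lambda^{-1}|t^2-\lambda^2|$ for $t\ge0$, we have
$\sum_l(1+|l-\lambda|)^2\|v_l\|_2^2\le C\cN(v;\Sigma)^2$. Moreover
$\sum_l(1+l)^{2\delta}(1+|l-\lambda|)^{-2}\le C\lambda^{2\delta}$. Apply the
Cauchy--Schwarz inequality.
\end{proof}

A function and a metric on a ball $B_{2R}$ in a representation $V$ can be
\emph{transplanted} to the sphere $\Sigma=V\cup\{\infty\}$. Multiply the
function by a radial cutoff which is $1$ on $B_{R/2}$ and supported in
$B_{3R/4}$, and join the metric radially to the round one outside $B_{3R/4}$.
This preserves equivariance, invariance and boundedness, and the new function
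$v$ satisfies $\cN(v;\Sigma)\le C\cN(u;B_R)$, where $u$ is the old one.

\subsection{Stationary phase}\label{phase}

We need only an upper bound, but on domains of arbitrary size.

\begin{lemma*}
Let $D\subseteq\R^N$ be open and convex, $\phi\in C^\infty(D,\R)$, and
$a\in C_c^\infty(D)$. Suppose that $\|\phi''-A\|\le\frac12\|A^{-1}\|^{-1}$ on
$D$ for an invertible matrix $A$. Then $|\int e^{i\phi}a|\le C$, where $C$
depends only on $N$, on $\|A^{-1}\|$, and on bounds for $a$, for finitely many
derivatives of $a$, and for finitely many derivatives of $\phi$ of order at
least two.
\end{lemma*}

\begin{proof}
The operator $(1+|\nabla\phi|^2)^{-1}(1-i\nabla\phi\cdot\nabla)$ fixes
$e^{i\phi}$. Its coefficients and their derivatives are
$O((1+|\nabla\phi|)^{-1})$. Integrating by parts $N+1$ times, we bound the
integral by $C\int_D(1+|\nabla\phi|)^{-N-1}$. Since
$|\nabla\phi(z)-\nabla\phi(z')|\ge c|z-z'|$, we may take $\nabla\phi$ as the
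variable of integration.
\end{proof}

\section{Bounding eigenfunctions pointwise}

The first lemma involves no symmetry. Estimates of this kind are well known,
see \cite{soggelocal}. We need uniformity in the metric, and give a proof by
the multiplier method of Morawetz, in the spirit of \cite{perthame}.

\begin{lemma}\label{ball}
Let $\gamma$ run through a bounded family of metrics on
$B_{2R}\subseteq\R^m$. For $|y|\le R/2$ and $s\ge1/\lambda$ we have
\[\int_{B(y,s)\cap B_R}e_\lambda(u)\le Cs\,\cN(u;B_R)^2 .\]
\end{lemma}

\begin{proof}
We may assume that $u$ is real valued and $\cN(u;B_R)=1$. Put
$F=(\Delta_\gamma+\lambda^2)u$, so that $\|F\|_{L^2(B_R)}\le\lambda$. It
suffices to treat $s\ge L/\lambda$, for a constant $L\ge1$ to be chosen. Let
\[A=\sup_{s\ge L/\lambda}\ s^{-1}\int_{B(y,s)\cap B_R}e_\lambda(u)<\infty .\]
The radii $s\ge R/8$ contribute at most $8/R$. So let $L/\lambda\le s\le R/8$.

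Put $\rho(x)=(s^2+|x-y|^2)^{1/2}$ and $\phi=\psi\rho$, where
$\psi\in C_c^\infty(B_R)$ equals $1$ on $B_{3R/4}$. The Euclidean Hessian of
$\rho$ is at least $s^2\rho^{-3}$ times the identity. Hence, with all
operators taken with respect to $\gamma$,
\[\nabla^2\phi\ge\big(cs^{-1}1_{B(y,2s)}-C\big)\gamma,\quad |d\phi|\le C,\quad
|\Delta\phi|\le C/s,\quad|\Delta^2\phi|\le C\rho^{-3}.\]
Integration by parts with respect to the volume of $\gamma$ gives
\[\int\nabla^2\phi(\nabla u,\nabla u)=\frac14\int u^2\Delta^2\phi
-\int F\Big(\langle\nabla\phi,\nabla u\rangle+\frac12u\Delta\phi\Big).\]
The last integral is $O(\lambda^2)$, since $1/s\le\lambda$. Decomposing into
dyadic annuli around $y$, we find $\int_{B_R}\rho^{-3}u^2\le CAs^{-2}$.
Therefore
\[s^{-1}\lambda^{-2}\int_{B(y,2s)}|du|^2\le C+CAL^{-2}.\]
Now let $0\le\zeta\le1$ be supported in $B(y,2s)$, with $\zeta=1$ on $B(y,s)$
and $|\Delta\zeta|\le Cs^{-2}$. Then
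\[\lambda^2\int\zeta u^2=\int\zeta|\nabla u|^2-\frac12\int u^2\Delta\zeta
+\int\zeta Fu .\]
Dividing by $\lambda^2s$, we obtain
$s^{-1}\int_{B(y,s)}u^2\le C+CAL^{-2}$ as well. So $A\le C+CAL^{-2}$ with $C$
independent of $L$, and a large $L$ gives $A\le2C$.
\end{proof}

For equivariant functions the same bound holds on tubes around orbits. The
point is that the constant stays bounded when the orbit approaches orbits of
another type.

\begin{proposition}\label{tube}
Let $U$ be a $G$-manifold, $\Omega\subseteq U$ open, invariant and relatively
compact, and $K\subseteq\Omega$ compact. Let $\gamma$ run through a bounded
family of invariant metrics on $U$. Then for all smooth equivariant $u$, all
$x\in K$ and all $r\ge1/\lambda$,
\[\int_{T(x,r)\cap\Omega}e_\lambda(u)\le Cr\,\cN(u;\Omega)^2 .\]
\end{proposition}

\begin{proof}
We argue by induction on the size of $G$. Assume the assertion for all smaller
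groups, with arbitrary $U$, $W$ and families of metrics. (For the trivial
group this assumption is empty.)

Only small $r$ need be considered. Cover $K$ by finitely many sets
$G.B_{R/4}$ coming from slices as in \ref{slice}, with
$G.B_R\subseteq\Omega$. By lemma \ref{slice}, it suffices to prove the
assertion for the corresponding slice representations, with
$U=B_{2R}$, $\Omega=B_R$ and $K=\bar B_{R/4}$. In particular:
\begin{itemize}
\item[$(*)$] The assertion holds for $G$ whenever $K$ contains no fixed point.
\end{itemize}
It remains to treat these balls in a representation $V$ of $G$ itself. Let
$m=\dim V$ and $\cN=\cN(u;B_R)$. Decompose $V=V^G\oplus V'$ orthogonally,
write $x=y+x'$ accordingly, and put $s=|x'|$.

If $s\le4r$, then $T(x,r)\subseteq B(y,5r)$, and lemma \ref{ball} applies.

Let $s>4r$. Denote by $K'$ the unit sphere of $V'$, and by $\Omega'$ and $U'$
its open neighborhoods in $V$ of radius $\frac12$ and $1$. Rescale around $y$
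as in \ref{rescale}, with $\mu=\lambda s$. Since $y+sU'\subseteq B_{3R/4}$,
the metrics $\gamma_s$, for all $\gamma$, $y$ and $s$ in question, form one
bounded family of invariant metrics on $U'$. There is no fixed point in $K'$,
and $1/\mu\le r/s<\frac14$. Thus $(*)$ and \eqref{eq:scale} yield
\begin{align*}
\int_{T(x,r)}e_\lambda(u)&=s^m\int_{T(x'/s,\,r/s)}e_\mu(u_s)
\le C\,\frac rs\,s^m\,\cN_{\mu,\gamma_s}(u_s;\Omega')^2\\
&\le C\,\frac rs\Big(\int_{B(y,2s)}e_\lambda(u)+s^2\cN^2\Big).
\end{align*}
By lemma \ref{ball} the last bracket is at most $Cs\,\cN^2$.
\end{proof}

\begin{theorem}\label{point}
For all $\lambda\ge1$, $u\in\cH_\lambda$ and $x\in M$ we have
\[|u(x)|^2\le\frac{C}{\lambda\,\vol T(x,1/\lambda)}\,\|u\|_2^2 .\]
In particular, $\|u\|_\infty\le C\lambda^{(n_0-1)/2}\|u\|_2$.
\end{theorem}

\begin{proof}
Put $r=1/\lambda$. Interior elliptic estimates and the Sobolev inequality on a
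ball of radius comparable to $r$ give
\[|u(x)|^2\le Cr^{-n}\int_{B(x,r)}F,\qquad
F=\sum_{j=0}^n|\lambda^{-2j}\Delta^ju|^2 .\]
The function $F$ is invariant. For $y\in T(x,r)$ the ball $B(y,2r)$ contains a
translate of $B(x,r)$. Hence
\[\vol T(x,r)\int_{B(x,r)}F\le\int_{T(x,r)}\int_{B(y,2r)}F(z)\,dz\,dy
\le Cr^n\int_{T(x,3r)}F .\]
Each $\lambda^{-2j}\Delta^ju$ lies in $\cH_\lambda$ and has norm at most
$4^j\|u\|_2$. So the last integral is at most $Cr\|u\|_2^2$, by proposition
\ref{tube}. This proves the first assertion. The second follows, because
$\vol T(x,r)\ge cr^{n_0}$ by (1) and (3) of lemma \ref{slice}.
\end{proof}

\section{Summing the scales at a fixed point}

\begin{lemma}\label{local}
In the situation of \ref{tube}, suppose that $U$ is connected, that
$\dim U/G\ge2$, and that all orbits meeting $K$ have codimension at most $n'$.
If $\vt(p)\le1/(n'+1)$, then for smooth equivariant $u$
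\[\|u\|_{L^p(K)}\le C\lambda^{(n'-1)\vt/2}\,\cN(u;\Omega).\]
\end{lemma}

\begin{proof}
Cover $K$ by finitely many sets $G.B_{R/2}$ coming from slices at points of
$K$. Their dimensions $m$ satisfy $2\le m\le n'$. Restrict $u$ to a slice by
lemma \ref{slice}, transplant it to a sphere, and apply (S1) and lemma
\ref{sogge}. This is allowed since $(m-1)\vt/2<\frac12$.
\end{proof}

For the rest of this section let $H$ be a compact Lie group, acting unitarily
on $W$ and orthogonally on a Euclidean space $V$ of dimension $m$, with
$\dim V/H\ge2$. Let $0\le k\le m-2$ be such that every orbit in the unit
sphere $S\subseteq V$ has dimension at least $k$. Define $q$ by
\[\vt(q)=\frac1{m+k+1}.\]
Let $\gamma$ be an invariant metric near a closed ball $\bar B_R\subseteq V$.
Let $\Phi$ and $a$ be smooth functions on $\bar B_R\times S$ which are
invariant under the diagonal action. We assume that $\Phi$ is real and that
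\begin{equation}\label{eq:phase}
\Phi(x,\omega)=\langle x,\omega\rangle+O(|x|^2),\qquad
|d_x\Phi(x,\omega)|_\gamma=1 .
\end{equation}
Put
\[I_\lambda f(x)=\int_Se^{i\lambda\Phi(x,\omega)}a(x,\omega)f(\omega)\,
d\omega .\]

\begin{proposition}\label{osc}
There are $r_1>0$ and $C$ such that
\[\|I_\lambda f\|_{L^q(B_{r_1})}\le C\lambda^{-m/q}\|f\|_2\]
for all $\lambda\ge1$ and all equivariant $f\in L^2(S,W)$. They can be chosen
uniformly if $\Phi$ and $a$ vary in bounded subsets of $C^\infty$.
\end{proposition}

\begin{proof}
We shall choose a small $\ep>0$, and then a large integer $i_0$ and a small
$r_0>0$. We take $r_1=r_0/2$. By \eqref{eq:phase},
\begin{equation}\label{eq:close}
\Phi_r(x,\omega):=r^{-1}\Phi(rx,\omega)=\langle x,\omega\rangle+O(r)
\quad\text{in }C^\infty(\bar B_2\times S).
\end{equation}
The ball $|x|\le1/\lambda$ causes no problem, since
$|I_\lambda f|\le C\|f\|_2$. Let $\zeta$ be a smooth function on $[0,\infty)$
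which is $1$ on $[0,\frac12]$ and has compact support in $[0,1)$. For $x\ne0$
decompose
\[a=a_++a_-+a_0,\qquad
a_\pm(x,\omega)=a(x,\omega)\,\zeta\big(\ep^{-1}\big|\omega\mp x/|x|\big|\big).\]
We treat the three parts separately; let $b$ be one of them. It is invariant,
and the functions $b(rx,\omega)$, $0<r\le r_0$, are bounded in $C^\infty$ on
$\{\frac14\le|x|\le2\}\times S$.

For $j\ge1$ with $2^j\le\lambda r_0$ let $A_j=\{2^{j-1}<|x|\le2^j\}$ and
\[E_jf(x)=1_{A_j}(x)\int_Se^{i\lambda\Phi(x/\lambda,\omega)}
b(x/\lambda,\omega)f(\omega)\,d\omega .\]
Let $\Pi f(x)=\int_Hh^{-1}.f(h.x)\,dh$ be the projection onto equivariant
functions, on $S$ or on $V$. It commutes with $E_j$. We have to bound
$\sum_jE_j\Pi:L^2\to L^q$ independently of $\lambda$.

\smallskip
{\it Claim 1: If $\vt=\vt(p)\le1/(m-k+1)$, then}
\begin{equation}\label{eq:one}
\|E_j\Pi\|_{L^2\to L^p}\le C\,2^{j(1-(m+k+1)\vt)/2}.
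\end{equation}
Put $\mu=2^j$ and $r=\mu/\lambda\le r_0$. For equivariant $f$ consider the
equivariant function
\[u(x)=\int_Se^{i\mu\Phi_r(x,\omega)}b(rx,\omega)f(\omega)\,d\omega\]
on $U=\{\frac14<|x|<2\}$. On $K=\{\frac12\le|x|\le1\}$ it equals
$E_jf(\mu x)$ almost everywhere. Let $\Omega=\{\frac13<|x|<\frac32\}$. For
small $r_0$ we have
$|d_x\Phi_r(x,\omega)-d_x\Phi_r(x,\omega')|\ge\frac12|\omega-\omega'|$. Insert
a cutoff in $x$ and expand the square of the $L^2$-norm of $u$. Integration by
parts bounds the resulting kernel on $S\times S$ by
$C(1+\mu|\omega-\omega'|)^{-m}$. By Schur's test,
$\|u\|_{L^2(\Omega)}\le C\mu^{-(m-1)/2}\|f\|_2$.

Let $\gamma_r$ be the rescaled metric. Since $|d_x\Phi_r|_{\gamma_r}=1$, the
functions $\mu^{-1}du$ and $\mu^{-1}(\Delta_{\gamma_r}+\mu^2)u$ are integrals
of the same form as $u$, with amplitudes bounded in $C^\infty$. Hence
\[\cN_{\mu,\gamma_r}(u;\Omega)\le C\mu^{-(m-1)/2}\|f\|_2 .\]
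All orbits in $U$ have codimension at most $m-k$. So lemma \ref{local} gives
\[\|E_jf\|_p=\mu^{m/p}\|u\|_{L^p(K)}
\le C\mu^{m/p+(m-k-1)\vt/2-(m-1)/2}\|f\|_2,\]
which is \eqref{eq:one}.

For $p=q$ the exponent in \eqref{eq:one} vanishes. In order to sum over $j$ we
show that distant scales are almost orthogonal.

\smallskip
{\it Claim 2: If $j\ge i+i_0$, then the kernel $\mathcal K$ of
$E_i\Pi E_j^*$ satisfies}
\begin{equation}\label{eq:kernel}
\|\mathcal K(x,y)\|\le C\,2^{-ik/2}\,2^{-j(m-1)/2}.
\end{equation}
Write $x=\mu\xi\in A_i$ and $y=\nu\eta\in A_j$ with $\xi,\eta\in S$, and now
put $r=\mu/\lambda$, $s=\nu/\lambda$. Then $r,s\le r_0$, $\mu\ge1$ and
$\mu/\nu\le2^{1-i_0}$. We have
\[\mathcal K(x,y)=\int_H\int_S
e^{i(\mu\Phi_r(h.\xi,\omega)-\nu\Phi_s(\eta,\omega))}\,
b(rh.\xi,\omega)\,\overline{b(s\eta,\omega)}\;h^{-1}\,d\omega\,dh,\]
where $h^{-1}$ acts on $W$.

Let $b=a_0$. On the support of the integrand $|\omega\pm\eta|\ge\ep/2$. If
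$r_0$ and $2^{-i_0}$ are small compared with $\ep$, then by \eqref{eq:close}
the gradient of the phase in $\omega$ has length at least $c\ep\nu$.
Integration by parts gives $\mathcal K=O(\nu^{-N})$ for every $N$, which is
better than \eqref{eq:kernel}.

Let $b=a_+$. Fix an inner product on the Lie algebra $\mathfrak h$. The map
$\mathfrak h\ni Y\mapsto Y.\eta$ has rank at least $k$ for every $\eta\in S$.
By compactness of $S$ there is $c_0>0$, independent of $\eta$, and a
$k$-dimensional subspace $\mathfrak m\subseteq\mathfrak h$, depending on
$\eta$, such that
\[Q(Y):=|Y.\eta|^2\ge c_0|Y|^2\qquad(Y\in\mathfrak m).\]
Identify $\mathfrak m$ isometrically with $\R^k$, and fix a function $\psi$ on
$\R^k$, smooth with compact support in $|Y|<\ep$ and with integral $1$. By
invariance of the Haar measure we may replace $h$ by $\exp(Y)h$ in the formula
for $\mathcal K$ and integrate against $\psi(Y)\,dY$. It then suffices to
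estimate, for each fixed $h$, the integral over $Y$ and $\omega$.

On the support we have $|\omega-\eta|<\ep$. So we may use the coordinates
$\omega(z)=z+(1-|z|^2)^{1/2}\eta$, where $z\perp\eta$ and $|z|<\ep$. Moreover,
the integral vanishes unless $\xi'=h.\xi$ satisfies $|\xi'-\eta|\le C\ep$.
The phase is
\[\phi(Y,z)=\mu\Phi_r(\exp(Y).\xi',\omega(z))-\nu\Phi_s(\eta,\omega(z)).\]
Note that $\langle\exp(Y).\eta,\eta\rangle=1-\frac12Q(Y)+O(|Y|^3)$ and
$\langle\eta,\omega(z)\rangle=1-\frac12|z|^2+O(|z|^4)$. On the convex set
$|Y|<\ep$, $|z|<\ep$ we therefore get from \eqref{eq:close}
\begin{gather*}
\partial_Y^2\phi=\mu\big(-Q+O(\ep+r_0)\big),\qquad
\partial_Y\partial_z\phi=O(\mu),\\
\partial_z^2\phi=\nu\big(\mathrm{Id}+O(\ep+r_0)\big)+O(\mu),
\end{gather*}
with implied constants independent of $\ep$. Substitute $Y=\mu^{-1/2}Y'$ and
$z=\nu^{-1/2}z'$. In the new variables the Hessian of $\phi$ is
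\[\begin{pmatrix}-Q&0\\0&\mathrm{Id}\end{pmatrix}
+O\big(\ep+r_0+2^{-i_0/2}\big).\]
Since $1\le\mu\le\nu$, the derivatives of $\phi$ of each order $\ge2$ are
uniformly bounded, and so are the amplitude and its derivatives. For small
$\ep$, $r_0$ and $2^{-i_0}$ lemma \ref{phase} applies. The Jacobian of the
substitution is $\mu^{-k/2}\nu^{-(m-1)/2}$, and \eqref{eq:kernel} follows.

For $b=a_-$ use $\omega(z)=z-(1-|z|^2)^{1/2}\eta$. This only changes the signs
of the two diagonal blocks. Claim 2 is proved.

\smallskip
Now let $\vt=\vt(q)$, and let $q'$ be the dual exponent. By \eqref{eq:one}
with $p=2$, the operator $E_i\Pi E_j^*$ has norm at most $C2^{(i+j)/2}$ on
$L^2$. For $j\ge i+i_0$ we interpolate this with the $L^1\to L^\infty$ bound
\eqref{eq:kernel}, the latter with weight $2\vt$. The exponents of $2^i$ and
of $2^j$ become
\[\tfrac12-(k+1)\vt=\kappa\quad\text{and}\quad\tfrac12-m\vt=-\kappa,
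\qquad\text{where }\kappa=\tfrac12(m-k-1)\vt>0 .\]
Taking adjoints covers $i\ge j+i_0$, and \eqref{eq:one} with $p=q$ covers
$|i-j|<i_0$. So for all $i$ and $j$
\[\|E_i\Pi E_j^*\|_{L^{q'}\to L^q}\le C\,2^{-\kappa|i-j|}.\]
The annuli $A_j$ are disjoint and $\ell^{q'}\subseteq\ell^q$. Thus, by Young's
inequality, for $E=\sum_jE_j$ and any $F$,
\[\|E\Pi E^*F\|_q\le C\Big(\sum_i\Big(\sum_j2^{-\kappa|i-j|}
\|F\|_{L^{q'}(A_j)}\Big)^q\Big)^{1/q}\le C\|F\|_{q'} .\]
Hence $E\Pi:L^2\to L^q$ is bounded independently of $\lambda$.
\end{proof}

\section{Bounding eigenfunctions in $L^p$}

For the lower bounds we use equivariant versions of the two classical
examples, concentration at a point and concentration along a geodesic.

\begin{lemma}\label{test}
Let $U$ be a connected Riemannian $G$-manifold which carries a nonzero smooth
equivariant function. Let $x\in U$ and $m=\dim N_x$, and let $\lambda$ be
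large.
\begin{enumerate}
\item There is an equivariant $0\ne v\in C_c^\infty(U,W)$ with
$\|dv\|_2\le C\lambda\|v\|_2$ whose support has volume at most
$C\lambda^{-m}$.
\item If $G_x$ fixes a nonzero vector in $N_x$, then there is an equivariant
$0\ne v\in C_c^\infty(U,W)$ with
$\|(\Delta+\lambda^2)v\|_2\le C\lambda\|v\|_2$ whose support has volume at
most $C\lambda^{-(m-1)/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H=G_x$. An $H$-equivariant function with compact support in the slice
extends to a $G$-equivariant function on $U$. So by lemma \ref{slice} we may
work on the slice, with the metric $\bar\gamma$. Principal orbits are dense
and their isotropy groups are conjugate. Hence there are a point $w_0$ of the
slice and a nonzero vector in $W$ fixed by $H_{w_0}$. By extension from the
orbit $H.w_0$ and averaging we get a nonzero $H$-equivariant
$\beta\in C_c^\infty(N_x,W)$. For (1) take $v(w)=\beta(\lambda w)$.

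In (2) write $N_x=\R e\oplus Z$, where $e$ is fixed and $Z=e^\perp$.
Restricting $\beta$ to a suitable translate of $Z$, we obtain a nonzero
equivariant $\beta_1\in C_c^\infty(Z,W)$. The $\bar\gamma$-geodesic through
$0$ in the direction $e$ is fixed by $H$. So Fermi coordinates
$(t,z)\in\R\times Z$ along it are $H$-equivariant, and in them
$\bar\gamma^{tt}=1+O(|z|^2)$ and $\bar\gamma^{tz}=O(|z|)$. Take
\[v(t,z)=e^{i\lambda t}\psi(t)\,\beta_1(\lambda^{1/2}z),\]
with a fixed $0\ne\psi\in C_c^\infty(\R)$ supported near $0$. Then $dv$ and
$(\Delta_{\bar\gamma}+\lambda^2)v$ are $O(\lambda)$ pointwise, while
$\|v\|_2^2\asymp\lambda^{-(m-1)/2}$.
\end{proof}

\begin{theorem}\label{Lp}
Let $2\le p\le\infty$ and
$\delta(p)=\max\{\frac{n_1-1}2\vt,\ n_0\vt-\frac12\}$. Then
\[\|u\|_p\le C\lambda^{\delta(p)}\|u\|_2\qquad
(\lambda\ge1,\ u\in\cH_\lambda),\]
with one exception: if $d=1$, $n_0\ge2$ and $p=2n_0/(n_0-1)$, then
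$\lambda^{\delta(p)}=1$ has to be replaced by $(\log(1+\lambda))^{1/p}$.

If $M$ carries a nonzero smooth equivariant function, then for no $p$ can
$C\lambda^{\delta(p)}$ be replaced by $o(\lambda^{\delta(p)})$.
\end{theorem}

\begin{proof}
Let first $d=1$, so that $n_1=1$. Consider a slice $V=N_x$ of dimension $m$.
If $m\ge2$, then $G_x$ is transitive on the spheres in $V$. In any case, lemma
\ref{slice} gives $\vol T(v,r)\asymp r(|v|+r)^{m-1}$ for small $v\in V$ and
small $r$. By theorem \ref{point},
\[|u(v)|\le C(|v|+1/\lambda)^{-(m-1)/2}\|u\|_2 .\]
The $L^p$-norm of $(|v|+1/\lambda)^{-(m-1)/2}$ on a ball in $V$ is $O(1)$,
$O((\log(1+\lambda))^{1/p})$ or $O(\lambda^{m\vt-1/2})$, according as $m\vt$
is smaller than, equal to or larger than $\frac12$; for $m=1$ it is always
$O(1)$. Since $m\le n_0$, the upper bound follows.

Let $d\ge2$. The function $\delta$ is piecewise linear in $\vt$, with its only
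corner at the exponent $p_*$ given by
\[\vt(p_*)=\frac1{2n_0-n_1+1}\le\frac1{n_1+1}.\]
The case $p=2$ is trivial, and $p=\infty$ is contained in theorem \ref{point}.
By H\"older's inequality and compactness it suffices to show that each orbit
has a neighborhood on which
\begin{equation}\label{eq:crit}
\|u\|_{p_*}\le C\lambda^{(n_1-1)\vt(p_*)/2}\|u\|_{L^2(M)} .
\end{equation}
Let $x\in M$, $H=G_x$, $V=N_x$ and $m=\dim V$. If $m\le n_1$, then all nearby
orbits have codimension at most $n_1$, and \eqref{eq:crit} follows from lemma
\ref{local}.

Suppose that $m>n_1$, and put $k=m-n_1\le m-2$. For small $0\ne w\in V$ the
slice representation of $G$ at $w$ is isomorphic to that of $H$ at $w$. It has
dimension $m-\dim H.w$ and contains the fixed vector $w$. By the definition of
$n_1$ we get $\dim H.w\ge k$. So $H$, $V$ and $k$ satisfy the assumptions of
section 4, with $\vt(q)=1/(2m-n_1+1)\ge\vt(p_*)$.

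Restrict $u$ to the slice and transplant it to the sphere $\Sigma$. We obtain
an $H$-equivariant function $v$ with $\cN(v;\Sigma)\le C\|u\|_2$, for an
$H$-invariant metric on $\Sigma$ which does not depend on $u$. Use normal
coordinates of this metric at the fixed point $0$. For $l\ge1$ write
$v_l=\chi(P-l)f$, with $\chi$ from (S2), $f$ equivariant and
$\|f\|_2\le2\|v_l\|_2$. Averaging over $H$, we may assume that $a_l$ in (S2)
is invariant. In polar coordinates $y=t\omega$ we get, for $z$ near $0$,
\[v_l(z)=l^{(m-1)/2}\int_Je^{-ilt}\int_Se^{il\Phi^t(z,\omega)}
a_l^t(z,\omega)f(t\omega)\,d\omega\,dt+O(\|f\|_2).\]
Here $J$ is a compact subinterval of $(0,\operatorname{inj}\Sigma)$, the
amplitude $a_l^t$ is $a_l(z,t\omega)$ times the volume density, and
\[\Phi^t(z,\omega)=t-\dist(z,t\omega).\]
The functions $\Phi^t$ and $a_l^t$ are invariant and bounded in $C^\infty$ for
$z$ near $0$, and $\Phi^t$ satisfies \eqref{eq:phase}. Proposition \ref{osc}
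and Minkowski's inequality give
\[\|v_l\|_{L^q(B_{r_1})}\le C(1+l)^{\sigma}\|v_l\|_2,\qquad
\sigma=\frac{m-1}2-\frac mq=\frac{n_1-1}2\,\vt(q)<\frac12 .\]
This is trivially true for $l=0$ as well. By lemmas \ref{sogge} and
\ref{slice}, the $L^q$-norm of $u$ on a neighborhood of $G.x$ is at most
$C\lambda^\sigma\|u\|_2$. Since $2\le p_*\le q$, H\"older's inequality yields
\eqref{eq:crit}.

We turn to the lower bound. Let $A(l)$ be the supremum of $\|u\|_p$ over the
unit ball of $\cH_l$. If $v$ is equivariant and its support has volume
$\mathcal V$, then
$\|v_l\|_2^2=\langle v_l,v\rangle\le\|v_l\|_p\,\mathcal V^{\vt}\|v\|_2$.
Therefore
\begin{equation}\label{eq:lower}
A(l)\ge\mathcal V^{-\vt}\,\|v_l\|_2/\|v\|_2 .
\end{equation}
Take $v$ from \ref{test}(2), with $m=n_1$. Then
$\|(\sqrt{-\Delta}-\lambda)v\|_2\le C\|v\|_2$, so $\|v_l\|_2\ge c\|v\|_2$ for
some $l$ with $|l-\lambda|\le C$. For this $l$ we get
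$A(l)\ge c\,l^{(n_1-1)\vt/2}$.

Next take $v$ from \ref{test}(1), with $m=n_0$. Half of $\|v\|_2^2$ comes from
the spectrum below $C\lambda$, so $\|v_l\|_2\ge c\lambda^{-1/2}\|v\|_2$ for
some $l\le C\lambda$. Thus $A(l)\ge c\lambda^{n_0\vt-1/2}$. This matters only
if $n_0\vt>\frac12$. In that case it forces $l\to\infty$ as
$\lambda\to\infty$, and it gives $A(l)\ge c\,l^{n_0\vt-1/2}$.
\end{proof}

\begin{theorem}\label{ST}
Let $G\subseteq O(n)$, $n\ge2$, be a closed subgroup which is not transitive
on $S^{n-1}$, and let $k$ be the least dimension of an orbit in $S^{n-1}$.
Suppose that $L^2(S^{n-1},W)$ contains a nonzero equivariant function, as it
does for trivial $W$. Then the inequality
\[\|\cE f\|_{L^q(\R^n)}\le C\|f\|_{L^2(S^{n-1})}\]
holds for all equivariant $f$ if and only if
$q\ge q_*:=2(n+k+1)/(n+k-1)$.
\end{theorem}

\begin{proof}
As the sphere is connected, we have $\dim\R^n/G\ge2$ and $k\le n-2$. Apply
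proposition \ref{osc} with the Euclidean metric,
$\Phi=\langle x,\omega\rangle$ and $a=1$. It says that
$\|\cE f\|_{L^{q_*}(B_{\lambda r_1})}\le C\|f\|_2$, and we let
$\lambda\to\infty$. Larger $q$ follow by interpolation with the trivial case
$q=\infty$.

Conversely, let the inequality hold for $q$. By the same interpolation we may
assume that $q\ge2$; put $\vt=\vt(q)$. By duality and dilation, every
equivariant $v\in C_c^\infty(\R^n,W)$ satisfies
\[\int_{|\xi|=t}|\hat v|^2\le Ct^{2n\vt-1}\|v\|_{q'}^2\qquad(t>0).\]
Take $v$ from \ref{test}(2), at a point $x\in S^{n-1}$ whose orbit has
dimension $k$. There $m=n-k$, and $x$ itself is a fixed vector in $N_x$. By
Plancherel's theorem, half of $\|\hat v\|_2^2$ comes from a shell
$\big||\xi|-\lambda\big|\le C$. Hence
\[\|v\|_2\le C\lambda^{n\vt-1/2}\|v\|_{q'}
\le C\lambda^{n\vt-1/2-(n-k-1)\vt/2}\|v\|_2 .\]
Letting $\lambda\to\infty$ we find $(n+k+1)\vt\ge1$, that is, $q\ge q_*$.
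\end{proof}

For $G=O(a)\times O(b)$ the existence of maximizers in the next statement is
due to \cite{mandel}.

\begin{corollary}
In the situation of \ref{ST} suppose that $k\ge1$. For $q_*<q<\infty$, in
particular for $q=2(n+1)/(n-1)$, the operator $\cE$ from the equivariant
$L^2$-functions to $L^q$ is compact. So it attains its norm.
\end{corollary}

\begin{proof}
Choose $p$ with $q_*<p\le q$ and $\vt(p)\le1/(n-k+1)$; this is possible since
$k\ge1$. The exponent in \eqref{eq:one} is then negative. Together with
$|\cE f|\le C\|f\|_2$ this shows that the $L^q$-norm of $\cE f$ outside $B_R$
tends to $0$ as $R\to\infty$, uniformly for $\|f\|_2\le1$. On each ball $\cE$
is compact, by the Arzel\`a--Ascoli theorem.
\end{proof}

\begin{remark}
The two exceptions made above are necessary. For $SO(n)$ acting on $S^n$,
$n\ge2$, the invariant eigenfunctions are the zonal harmonics. If they are
normalized in $L^2$, their norms for $p=2n/(n-1)$ grow like
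$(\log\lambda)^{1/p}$, by the classical asymptotics of Jacobi polynomials
\cite{szego}. Likewise, if $G$ is transitive on $S^{n-1}$, then the invariant
$f$ are constant, and $\cE1\in L^q$ only for $q>2n/(n-1)$.

The weight in theorem \ref{point} is optimal in the following sense. Let $W$
be trivial and $x\in M$. Comparison with the balls around a maximal
$r$-separated subset of $G.x$ shows that
$\vol T(x,r/2)\asymp\vol T(x,r)$, uniformly in $x$ and $r\le1$. So
$v=\max\{1-\lambda\dist(\,\cdot\,,G.x),0\}$ satisfies
$\|dv\|_2\le C\lambda\|v\|_2$. The argument which gave \eqref{eq:lower} then
yields an $l\le C\lambda$ with $v_l\ne0$ and
\[\sup_{T(x,1/\lambda)}|v_l|^2\ge
\frac{c}{\lambda\,\vol T(x,1/\lambda)}\,\|v_l\|_2^2 .\]
As in Sogge's theorem, optimality refers to spectral clusters. Single
eigenfunctions may obey better bounds on particular manifolds.
\end{remark}

\end{document}
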